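\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{Claim}{Claim}
\newcommand{\sub}{\subseteq_0}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Bondy's degree sum conjecture on longest cycles holds for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1980, Bondy conjectured that if $G$ is a $k$-connected graph of order $n$ with $\sigma_{k+1}(G)\ge n+k(k-1)$, and $C$ is a longest cycle of $G$, then $G-C$ has no path on $k$ vertices. Here $\sigma_{k+1}(G)$ is the least degree sum of an independent set of size $k+1$. The conjecture was known for $k\le 3$. We prove it for every $k$ and all sufficiently large $n$. This extends a theorem of Ma, Ning and Zhao, who obtained the same conclusion when every vertex has degree at least $(n+k(k-1))/(k+1)$. The degree sum bound cannot be lowered.
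\end{abstract}

\section{Introduction}

\subsection{Degree sum conditions and longest cycles}

Graphs are simple, and they are finite except for the limit graph of Section~\ref{limit}. We write $n$, $\kappa$ and $\alpha$ for the order, the connectivity and the independence number of a graph $G$. Let $\sigma_k$ be the least degree sum of $k$ independent vertices, with $\sigma_k=\infty$ if $\alpha<k$.

Ore's theorem has several extensions to graphs of higher connectivity.

\begin{thm}\label{known}
Each of the following conditions forces a graph $G$ of order $n\ge3$ to be Hamiltonian.
\begin{enumerate}[{\upshape(i)}]
\item {\upshape(Ore \cite{Ore})} $\sigma_2\ge n$.
\item {\upshape(Ota \cite{Ota})} $\kappa\ge2$, and $\sigma_{l+1}\ge n+l(l-1)$ for every $l\ge\kappa$.
\item {\upshape(Chiba, Furuya, Ozeki, Tsugaki and Yamashita \cite{CFOTY})} $G$ is $k$-connected and $\sigma_{k+1}\ge n+\kappa+(k-2)(\alpha-1)$.
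\end{enumerate}
\end{thm}

Condition (ii) is a whole sequence of inequalities, and the bound in (iii) grows with $\kappa$ and $\alpha$. For $k\ge2$, a bound on $\sigma_{k+1}$ of the form $n+O_k(1)$ does not force a Hamiltonian cycle. Bondy predicted what it does force.

\begin{conj}[Bondy \cite{Bondy}]\label{bondy}
Let $G$ be a $k$-connected graph with $\sigma_{k+1}\ge n+k(k-1)$, and let $C$ be a longest cycle of $G$. Then $G-C$ has no path on $k$ vertices.
\end{conj}

The case $k=1$ is Ore's theorem. Bondy proved the case $k=2$, extending a theorem of Nash-Williams \cite{NW}. The case $k=3$ is also known; see \cite{OTY}. Recently Ma, Ning and Zhao settled the minimum degree version for large graphs.

\begin{thm}[Ma, Ning and Zhao \cite{MNZ}]\label{mnz}
Conjecture~\ref{bondy} holds if $n\ge5k^2+7k$ and every vertex has degree at least $(n+k(k-1))/(k+1)$.
\end{thm}

We prove the conjecture for large graphs under its original hypothesis.

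\begin{thm}\label{main}
For every $k\ge1$ there is an integer $n_0$ with the following property. If $G$ is a $k$-connected graph of order $n\ge n_0$ with
$$\sigma_{k+1}\ge n+k(k-1),$$
and $C$ is a longest cycle of $G$, then $G-C$ has no path on $k$ vertices.
\end{thm}

The proof passes to a limit and gives no explicit value of $n_0$. It does not settle Conjecture~\ref{bondy} for $k\ge4$ and $n<n_0$.

\subsection{Sharpness of Theorem \ref{main}}

Let $k\ge2$, and let $+$ denote the join of graphs.

The degree sum cannot be lowered for any $n\ge k^2+2k$. Take $G_1=K_k+(K_{t_0}\cup\dots\cup K_{t_k})$ with all $t_i\ge k$. This graph is $k$-connected, every cycle misses one of the cliques $K_{t_i}$, and
$$\sigma_{k+1}=\sum_{i=0}^k(t_i+k-1)=n+k(k-1)-1 .$$

The connectivity cannot be lowered either. For $t\ge k$, the graph $K_{k-1}+kK_t$ has $\sigma_{k+1}=\infty$, and every cycle misses a copy of $K_t$.

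Finally, paths on $k-1$ vertices do occur. For $m\ge k+1$, the graph $G_2=K_m+(m+1)K_{k-1}$ has $\sigma_{k+1}=n+k(k-1)+m-k-1$, and every cycle misses a copy of $K_{k-1}$.

\subsection{Comparison with earlier results}

The proof of Theorem~\ref{mnz} rests on the large degrees of the vertices outside $C$. Under a degree sum condition these degrees can be bounded. For example, delete edges from $G_2$ so that one copy of $K_{k-1}$ is joined to only $k+1$ vertices of $K_m$. Then $\sigma_{k+1}=n+k(k-1)$, a longest cycle misses this copy, and its vertices have degree $2k-1$.

We therefore have to find vertices of small degree on $C$ itself. The main step is Lemma~\ref{closing}. It says roughly that, within a well connected part $U$ of the graph, either a path can be closed to a cycle with the loss of fewer than $t$ vertices, or $U$ has $t+1$ independent vertices with degree sum at most $|U|+o(n)$.

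Several ingredients have classical sources. Splices are P\'osa rotations \cite{Posa} followed by deletions. The sets $X_K$ in Section~\ref{key} are modelled on Woodall's hopping lemma \cite{Woodall}. Inserting a path piece by piece goes back to the insertible vertices of \cite{Ainouche,CFOTY}. The parts resemble the robust components of \cite{KLOS}. Lemma~\ref{cross} is a crossing argument of the usual kind, in the spirit of Bondy's partial result in \cite{Bondy}.

\section{Notation and lemmas}

By Ore's theorem we may assume that $k\ge2$.

\subsection{Finite graphs}

In this subsection $G$ is a $k$-connected graph with $\sigma_{k+1}\ge n+k(k-1)$, $C$ is an oriented longest cycle, and $H$ is a component of $G-C$. For $v\in C$, let $v+i$ be the vertex $i$ steps after $v$. Let $N_C(H)$ be the set of vertices of $C$ with a neighbor in $H$, and define $N_C(h)$ likewise for $h\in H$. Two vertices of $N_C(H)$ are \emph{$t$-joined} if they are the ends of a path with at least $t$ inner vertices, all in $H$.

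We use a standard consequence of the maximality of $C$. For $h\in H$, the set $(N_C(H)+1)\cup\{h\}$ is independent, and no two of its vertices have a common neighbor outside $C$.

\begin{lem}\label{cross}
There are no $h\in H$ and $S\subseteq N_C(H)$ with $|S|=k$ such that each vertex of $S$ is $k$-joined to every other vertex of $S\cup N_C(h)$.
\end{lem}

\begin{proof}
Suppose otherwise. List $S$ as $u_1,\dots,u_k$ in cyclic order, with indices modulo $k$, and put $x_i=u_i+1$. Fix $i$, and let $v_1,\dots,v_s$ be the segment of $C$ from $x_i$ to $u_{i+1}$. Give $x_i,x_{i-1},\dots,x_{i-k+1},h$ the ranks $0,1,\dots,k$. To each edge between $v_j$ and the vertex of rank $r$, assign the number $j+r$. It lies in $\{2,\dots,s+k\}$.

Suppose that two edges receive the same number. They have the form $v_jy$ and $v_{j'}x_a$, where $0<j'-j\le k$ and $y$ has higher rank than $x_a$. Delete from $C$ the edge $u_ax_a$ and the interior of the segment from $v_j$ to $v_{j'}$, and add $x_av_{j'}$. If $y=h$, add a path through $H$ from $u_a$ to $v_j$. If $y=x_b$, replace $u_bx_b$ by $x_bv_j$ and add a path through $H$ from $u_a$ to $u_b$. With a suitable choice of the path, the resulting cycle gains at least $k$ vertices and loses at most $k-1$, a contradiction.

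So the segment receives at most $s+k-1$ edges from $h,x_1,\dots,x_k$. These vertices send at most $n-|C|-1$ edges to $G-C$. Their degree sum is therefore at most $n+k(k-1)-1$, a contradiction.
\end{proof}

\begin{lem}\label{finite}
\begin{enumerate}[{\upshape(i)}]
\item The ends of a path of order at least $k$ in $H$ have fewer than $k$ common neighbors on $C$.
\item If $H$ is complete and $|H|\ge k$, then $|N_C(H)|>k$.
\item The order of a path in $H$ is bounded by a function of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{cross} to one end and $k$ common neighbors. For (ii), suppose that $|N_C(H)|=k$. By Menger's theorem $N_C(H)$ can be matched into $H$, so Lemma~\ref{cross} applies with $S=N_C(H)$.

For (iii), suppose first that $H$ has a cycle $D$ of length at least $2k$. Take $k$ disjoint $D$--$C$ paths. Their ends on $C$, together with a vertex $h\in D$ on none of them, contradict Lemma~\ref{cross}. Hence every subgraph of $H$ has a vertex of degree less than $2k$. So $H$ is $2k$-colorable and has at most $2kn$ edges. In particular, at most $8k(k+1)$ of its vertices have more than $n/(2k+2)$ neighbors in $H$.

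A sufficiently long path in $H$ thus contains $3k+3$ independent vertices, pairwise at distance at least $k$ along the path, each with at most $n/(2k+2)$ neighbors in $H$. At most $k$ of them have degree less than $n/(k+1)$. So $2k+3$ of them have at least $n/(2k+2)$ neighbors on $C$. By (i),
$$n\ge \frac{2k+3}{2k+2}\,n-k\binom{2k+3}{2},$$
which bounds $n$, and hence the order of the path.
\end{proof}

\subsection{The limit graph}\label{limit}

For the rest of the paper, suppose that Theorem~\ref{main} fails for $k$. Take counterexamples $G_i$ of orders $n_i\to\infty$, with longest cycles $C_i$ and components $H_i$ of $G_i-C_i$ containing a path on $k$ vertices. Form $G_i^*$ from $G_i$ by joining any two vertices of $C_i$ that have at least $\sqrt{n_i}$ common neighbors outside $C_i$.

Let $G^*$, $C$ and $H$ be the ultraproducts along a nonprincipal ultrafilter. From now on adjacency and the neighborhood $N(v)$ refer to $G^*$. A set or relation is \emph{internal} if it is an ultraproduct of sets or relations. For an internal vertex set $A=(A_i)$ put
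$$\mu(A)=\lim |A_i\cap C_i|/n_i .$$
This extends to a countably additive measure, the Loeb measure \cite{Loeb}; see \cite{ES} for a combinatorial account. Put $d(v)=\mu(N(v))$. We call a measurable set \emph{positive} or \emph{null} according to its measure, and write $A\sub B$ if $A\setminus B$ is null.

\begin{lem}\label{degree}
Let $I$ be a finite independent set with $|I|\ge k+1$, in which every vertex outside $C$ has finitely many neighbors outside $C$. Then
$$\sum_{v\in I}d(v)\ge\mu(C)+\frac{|I|-k-1}{k+1}.$$
\end{lem}

\begin{proof}
For almost all $i$, the corresponding vertices have degree sum at least $|I|n_i/(k+1)$ in $G_i$. Being independent in $G_i^*$, they send at most $n_i-|C_i|+O(\sqrt{n_i})$ edges to $G_i-C_i$.
\end{proof}

The shift $v\mapsto v+1$ of $C$ preserves $\mu$. A union of its orbits is called \emph{invariant}. If $\mu(C)>0$, every orbit is infinite. For a measurable set $A$, put
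$$A^{\pm}=\{v\pm1: v\in A\cap C\},\qquad \Gamma(A)=\{v: N(v)\cap A\text{ is positive}\}.$$
The operator $\Gamma$ ignores null sets and commutes with countable unions. We use four standard facts.

\begin{enumerate}[(F1)]
\item (Fubini's theorem for Loeb measure.) If $R$ is an internal relation and $A,B$ are measurable, then $v\mapsto\mu(R(v)\cap B)$ is measurable, and
$$\int_A\mu(R(v)\cap B)\,d\mu(v)=\int_B\mu(R^{-1}(w)\cap A)\,d\mu(w).$$
In particular, $A\cap\Gamma(B)$ is null if and only if $B\cap\Gamma(A)$ is null, and $N(v)\sub\Gamma(A)$ for almost every $v\in A$.

\item In a finite measure space, take uncountably many positive sets, or infinitely many sets whose measures are bounded away from $0$. Then for every $m$, some $m$ of them have a positive intersection.

\item (Poincar\'e recurrence.) Outside an invariant null set, each orbit that meets a given measurable set meets it infinitely often in both directions.

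\item Let $L$ be measurable and invariant, and let $f\ge0$ be bounded and measurable. Suppose that, for almost every $w$ and all $\ell\ge1$, we have $f(w)+f(w+\ell)\le2\ell$ whenever both values are nonzero. Then $\int_Lf\le\mu(L)$. If equality holds, then almost every vertex of $L$ is at most $f(w)/2$ steps from some $w$ with $f(w)>0$.
\end{enumerate}

For (F4), view each orbit as the integer points of a line. The open intervals with centers $w$ and lengths $f(w)$ are disjoint. By shift invariance, $\int_Lf$ equals the integral over $v\in L$ of the length they cover in $[v,v+1]$.

There is an $\eta>0$ such that $d(v)\ge\eta$ for almost every $v$. Otherwise $S_\xi=\{v\in C:d(v)\le\xi\}$ is positive for all $\xi>0$. Choose $\mu(C)/(k+1)>\xi_1>\dots>\xi_{k+1}>0$ with $k\xi_{j+1}<\mu(S_{\xi_j})$. We can then pick independent vertices from $S_{\xi_{k+1}},\dots,S_{\xi_1}$ in this order, contrary to Lemma~\ref{degree}.

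By (F1), it follows that $\mu(\Gamma(A))\ge\eta$ for every positive $A$. The invariant measurable sets $U\subseteq C$ with $\Gamma(U)\sub U$ are closed under intersections and, by (F1), under complements. So up to null sets they form a finite algebra. We call its atoms the \emph{parts}. If $\mu(C)=0$, there are no parts.

\subsection{Tours and gaps}

An \emph{arc} is an internal subpath of $C$, finite or infinite. A \emph{tour} is a cyclic sequence of finitely many disjoint directed arcs and single vertices of $H$ that misses only finitely many vertices of $C$. The last vertex of a term and the first vertex of the next form a \emph{link}. A link need not be an edge. An edge of an arc can be turned into a link by splitting the arc.

Suppose that all links of a tour are edges. For almost all $i$, the tour gives a cycle of $G_i^*$ with boundedly many edges outside $G_i$ and boundedly many vertices outside $C_i$. Each such edge can be replaced by a path through an unused common neighbor. Since $C_i$ is longest,
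\begin{equation}\label{longest}
\text{such a tour misses at least as many vertices of $C$ as it contains of $H$.}
\end{equation}

A \emph{gap} $uv$ is either a link of the tour, or the pair of ends of a finite sequence of distinct vertices outside the tour. Consecutive terms of such a sequence also count as links. To \emph{close} the gap \emph{at cost $c$} is to remove the link, or to insert the sequence, so that the result is a tour in which
\begin{itemize}
\item all other links are kept, and every new link is an edge;
\item no further vertex is added, and at most $c$ vertices are lost.
\end{itemize}
To \emph{move} the end $u$ to $x$ at cost $c$ is to do the same, except that there is one further new link $xv$, which becomes the gap. Statements about closing and moving are always meant for every tour with the given gap.

An orbit is \emph{fresh} if it contains no end of an arc of the tour, no missing vertex, and no vertex chosen earlier in the argument. All but countably many orbits are fresh, and a fresh orbit lies inside one arc. So every positive set has uncountably many vertices in distinct fresh orbits of a single arc.

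Whenever we choose vertices from a positive set, we choose them in fresh orbits. We also choose them \emph{typical}, that is, outside an invariant null set containing the exceptions to our almost-everywhere statements. Closing and moving will alter only fresh orbits, so successive steps do not interfere.

We use three operations.
\begin{description}
\item[Reversal.] Let $w,w'$ lie in distinct fresh orbits of one arc, and let $\varepsilon=\pm1$. Replace the edges $w(w+\varepsilon)$ and $w'(w'+\varepsilon)$ by the links $ww'$ and $(w+\varepsilon)(w'+\varepsilon)$.

\item[Cancellation.] Let $uv$ and $ww'$ be links with $w,w'\in N(u)\cap N(v)$. Replace them by $uw,vw'$ or by $uw',vw$, whichever gives a tour.

\item[Splice.] Let $uv$ be a gap, and take a finite arc from $w$ to $x\ne w$ in a fresh orbit. Delete the edges and inner vertices of this arc, and replace the gap by the links $uw$ and $xv$.
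\end{description}

If the gap is a sequence, a splice always gives a tour. If it is a link, a splice gives a tour exactly when $x$ precedes $w$ on the way around the tour from $u$ to $v$. So in each fresh orbit one of the two directions is available. When $w\in N(u)$, the splice moves $u$ to $x$, and its cost is the number of inner vertices.

An orbit is \emph{flexible} if, whenever it is fresh, splices in both directions can be completed to tours at no extra cost, with all further new links being edges.

Put $\Delta(W)=\Gamma(W^\pm)$ and $\gen W=\bigcup_{j\ge0}\Delta^j(W)$. A link $uv$ \emph{sees} $W$ if $N(u)\cap N(v)\cap W$ is positive.

\begin{lem}\label{chain}
Let $W'\sub\gen W$ be positive. Then there is a \emph{chain} from $W$ to $W'$: positive subsets $W_0,\dots,W_q$ of $\gen W$ and signs $\varepsilon_j$ such that
$$W_0\subseteq W,\qquad W_q\subseteq W',\qquad W_j+\varepsilon_j\subseteq\Gamma(W_{j+1})\quad(j<q).$$
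A link that sees some $W_j$ can be replaced at no cost by a link that sees $W_q$.
\end{lem}

\begin{proof}
Choose $q$ so that $W_q=W'\cap\Delta^q(W)$ is positive. Given a positive $W_{j+1}\subseteq\Delta^{j+1}(W)$, (F1) shows that $W_j=\{w\in\Delta^j(W)\cap C:w+\varepsilon_j\in\Gamma(W_{j+1})\}$ is positive for some sign $\varepsilon_j$.

Let $uv$ see $W_j$, where $j<q$. By (F2), $u$ and $v$ have common neighbors $w,w'\in W_j$ in one arc such that $N(w+\varepsilon_j)\cap N(w'+\varepsilon_j)\cap W_{j+1}$ is positive. Perform the reversal at $w,w'$, and cancel $ww'$ with $uv$. The remaining link sees $W_{j+1}$.
\end{proof}

For a measurable set $B$, put $\Delta_B(W)=\Gamma(W^\pm\cap B)$. A positive set $D\subseteq C$ is \emph{$B$-closed} if $D\sub B^\pm$ and $\Delta_B(D)\sub D$.

\begin{lem}\label{flex}
Every $B$-closed set contains a $B$-closed set $Y$ that is minimal up to null sets. After a null set is deleted from such a set $Y$, the following hold with $Z=Y^\pm\cap B$.
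\begin{enumerate}[{\upshape(i)}]
\item $Y\subseteq\Gamma(Z)$, $Z\subseteq\Gamma(Y)$, and $N(z)\sub Y$ for every $z\in Z$.
\item $Y\sub\gen W$ for every positive $W\subseteq Y$.
\item Every orbit that meets $Y$ is flexible.
\end{enumerate}
\end{lem}

\begin{proof}
Every $B$-closed set has measure at least $\eta$. So the intersection of a decreasing sequence of such sets is $B$-closed. Choose the $j$th term with measure within $1/j$ of the infimum among the $B$-closed subsets of the previous term. The intersection $Y$ is then minimal.

The sets $\Delta_B(Y)$ and $\bigcup_{j\ge0}\Delta_B^j(W)$ are, up to null sets, $B$-closed subsets of $Y$. So both equal $Y$ up to null sets. With (F1), this gives (i) and (ii).

For $y\in Y$, let $z(y)=y+1$ if $y+1\in Z$, and let $z(y)=y-1$ otherwise. We may assume that $z(y)\in Z$ for all $y$. The set
$$Q(y)=(N(y)\cap Z)\times(N(z(y))\cap Y)$$
is positive for $\mu\times\mu$. Call $y,y'$ \emph{compatible} if $Q(y)\cap Q(y')$ is positive.

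For a compatible pair, links $yy'$ and $z(y)z(y')$ can be removed together at no cost. Indeed, choose a positive $W'\subseteq Y$ and a sign $\varepsilon$ with $W'+\varepsilon\subseteq N(y)\cap N(y')$. By (ii) and Lemma~\ref{chain}, the second link can be replaced by one that sees $W'$. A reversal and a cancellation replace this by a link with both ends in $W'+\varepsilon$, which cancels with $yy'$.

Next, for almost every $y\in Y$ and every $M$, there is a compatible pair $y-i,y+j$ with $i,j>M$. Otherwise, for some $M$, there is a positive set of exceptions on which the measure of $Q(y)$ is bounded away from $0$. By (F3) and (F2), one orbit contains three exceptions, pairwise more than $M$ apart, whose sets $Q$ have a positive intersection. Then the middle one is not an exception, a contradiction. Delete from $Y$ the orbits of all exceptions.

Now perform a splice in the unavailable direction in a fresh orbit meeting $Y$. It produces two cyclic sequences, each containing one of the two remaining halves of the orbit. Take a compatible pair $y,y'$ far out in these two halves. Replacing the edges $yz(y)$ and $y'z(y')$ by the links $yy'$ and $z(y)z(y')$ gives a single tour. Remove these two links at no cost.
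\end{proof}

We can now state the main lemma.

\begin{lem}\label{closing}
For every part $U$ there is a real number $\gamma=\gamma(U)\ge1$ with the following properties.
\begin{enumerate}[{\upshape(i)}]
\item Let $m\le\gamma$ be a positive integer and let $\xi>0$. Outside any given null set, $U$ has an independent set $I$ with $|I|=m$ and $\sum_{v\in I}d(v)\le m\mu(U)/\gamma+\xi$.
\item Every gap $uv$ with $u,v\in\Gamma(U)$ can be closed at cost $\gamma-1$.
\item Suppose in addition that $N(u)\cup N(v)\sub U$, that $N(u)\cap N(v)$ is null, and that $u$ and $v$ have finitely many neighbors outside $C$. Then the gap can be closed at cost $k-1$.
\end{enumerate}
\end{lem}

\section{Proof of Lemma \ref{closing}}\label{key}

Fix a part $U$. We first close gaps near certain sets, called sinks, which behave like the clique $K_m$ in $K_m+mK_{p-1}$. We then merge sinks into classes for as long as this is free. Among the vertices that lead to no single class, consecutive ones turn out to have almost disjoint neighborhoods. This gains a factor of two, which pays for a route through the layers of $U$.

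\subsection{Sinks}

The \emph{sinks} are the minimal $C$-closed subsets of $U$, taken up to null sets. There is at least one, since $U$ is $C$-closed. Each has measure at least $\eta$, and distinct sinks have a null intersection. So we may list them as finitely many disjoint sets $Y_s$ satisfying Lemma~\ref{flex} with $Z_s=Y_s^\pm$. We identify a sink with its index $s$.

Write $Y\pm r=(Y+r)\cup(Y-r)$. Let $\ell(s,t)$ be the least $\ell\ge1$ such that $Y_s\cap(Y_t\pm\ell)$ is positive, or $\infty$ if there is none. By (F3), $\ell(s,s)$ is finite. Choose positive integers $p_s$ with maximum sum subject to
\begin{equation}\label{weights}
p_s+p_t\le2\ell(s,t)\qquad\text{for all $s,t$, including $s=t$.}
\end{equation}
The pairs for which equality holds form a graph on the sinks, with loops allowed. Give its edge $st$ the length $\ell(s,t)$. By maximality, every sink is incident with an edge or a loop. The components of this graph are the \emph{clusters}.

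For a set $K$ of sinks, put $p(K)=\sum_{s\in K}p_s$. A vertex is \emph{$r$-attached} to $s$ if it lies in $\Gamma(Y_s\pm r)$, where $r\ge0$. Put
$$e(s,r)=\max\{0,\ r-(p_s+1)/2\}.$$

\begin{Claim}\label{cluster}
Let $s,t$ lie in a cluster $K$, and let $uv$ be a gap with $u$ $r$-attached to $s$ and $v$ $r'$-attached to $t$.
\begin{enumerate}[{\upshape(i)}]
\item The gap can be closed at cost $e(s,r)+e(t,r')+p(K)-1$.
\item If $s=t$ and $r=r'=0$, it can be closed at cost $\ell(s,s)-1$. In every other case with $r\le p_s/2$ and $r'\le p_t/2$, it can be closed at cost $\max\{1,p(K)-2\}$.
\end{enumerate}
\end{Claim}

\begin{proof}
All orbits used in this proof are flexible. We have three kinds of moves.

(a) An end that is $0$-attached to $s$ can be moved at no cost into $\Gamma(W')$, for any positive $W'\subseteq Y_s$. To do so, take a chain to $W'$ from its neighborhood in $Y_s$, and splice along edges $w(w+\varepsilon_j)$ with $w\in W_j$. Hence at no cost the end can be made $\ell(s,s')$-attached to $s'$, if $\ell(s,s')$ is finite. It can also be moved at no cost into any positive subset of $Z_s$. Since $Y_s\subseteq\Gamma(Z_s)$, a link between such an end and a vertex of $Y_s$ can be closed at no cost.

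(b) Let an end be $r$-attached to $s$, with $r\ge1$. One splice moves it into $Y_s$ at cost $r-1$, or into $Z_s$ at cost $r$. If $r\ge2$, it can be moved into $Z_s$ at cost $r-2$.

(c) An end $y\in Y_s$ of a link can be moved into $Z_{s'}$ at cost $\ell-1$, where $\ell=\ell(s,s')$ is finite. Choose $y_1\in Y_s$ and $y_2=y_1+\varepsilon\ell\in Y_{s'}$. Splice along the arc from $y_1+\varepsilon$ to $y_2+\varepsilon$, and close the link $y(y_1+\varepsilon)$ by (a).

Consider a walk of length $\lambda\ge1$ from $s$ to $t$ in the cluster. By (a) and (b), an end that is $0$-attached to $s$ can be moved into $Y_t$ at cost $\lambda-1$, or into $Z_t$ at cost $\lambda$. Starting with (c), an end in $Y_s$ can be moved into $Z_t$ at cost $\lambda-1$.

Suppose first that $s=t$ and $r=r'\le1$. There is a closed walk at $s$ of positive length at most $p(K)$, and it gives the cost $p(K)-1$. Moves (a) and (b) also give the cost $\ell(s,s)-1$ if $r=0$, and the cost $1$ if $r=1$.

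In all other cases, assume that $r\le r'$ and take a path from $s$ to $t$. Its length satisfies $0\le\lambda\le p(K)-(p_s+p_t)/2$. The moves above close the gap at cost $r'+\lambda-1$ if $r=0$, and at cost $r+r'+\lambda-3$ if $r\ge1$. These two integers satisfy both of the required bounds.
\end{proof}

\subsection{Classes}

Let $F\subseteq U$ be a measurable union of flexible orbits with maximum measure. It contains every other such union up to a null set.

Consider a partition of the sinks into \emph{classes}. For a class $K$, put $X_K^0=\bigcup_{s\in K}Y_s$. Form $X_K^{j+1}$ by adding to $X_K^j$
\begin{itemize}
\item every $w\in U$ such that both $w-1$ and $w+1$ lie in $\Gamma(X_K^j)$;
\item every $w\in F$ such that at least one of them lies in $\Gamma(X_K^j)$.
\end{itemize}
Put
$$X_K=\bigcup_jX_K^j,\qquad A_K=\Gamma(X_K),\qquad X=\bigcup_KX_K,\qquad B=U\setminus\Gamma(X).$$
By induction on $j$, using splices along single edges,
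\begin{equation}\label{descend}
\text{an end in $A_K$ can be made $0$-attached to a sink of $K$ at no cost.}
\end{equation}

\begin{Claim}\label{split}
If $W\subseteq U\setminus X$ is positive, then there are distinct classes $K,K'$ and a positive set $W'\subseteq\gen W$ with $W'+1\subseteq A_K$ and $W'-1\subseteq A_{K'}$. In particular, if there is only one class, then $U\sub X$.
\end{Claim}

\begin{proof}
Suppose not, and let $D=(\gen W\cap U)\setminus X$. Then $D\sub B^\pm$. By (F1), $\Gamma(B)\cap X$ is null, so $D$ is $B$-closed. Let $Y$ be a minimal $B$-closed subset of $D$. By Lemma~\ref{flex}, $Y\sub F$. As $Y$ avoids $X$, this gives $Y^\pm\sub B$. Thus $Y$ is $C$-closed and contains a sink, although it avoids $X$.
\end{proof}

Applying Claim~\ref{split} and \eqref{descend} to the partition with one class, we see that
\begin{equation}\label{tosink}
\text{an end in $\Gamma(U)$ can be made $0$-attached to some sink at no cost.}
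\end{equation}

Define the \emph{excess} $e_K(u)$ to be $0$ if $u\in A_K$. Otherwise let it be the least $e(s,r)$ such that $s\in K$ and $u$ is $r$-attached to $s$, or $\infty$ if there is no such pair. Put
$$E_K=\{u:e_K(u)<\infty\},\qquad E_K^0=\{u:e_K(u)=0\}.$$
If $K$ is a union of clusters, let $\beta(K)$ be their number. Call such a class \emph{good} if every gap $uv$ with $u,v\in E_K$ can be closed at cost
\begin{equation}\label{good}
e_K(u)+e_K(v)+p(K)-\beta(K).
\end{equation}
Every cluster is good, by Claim~\ref{cluster} and \eqref{descend}. From now on, fix a partition into good classes with as few classes as possible.

\begin{Claim}\label{disjoint}
\begin{enumerate}[{\upshape(i)}]
\item Every positive subset of $B$ contains arbitrarily large finite independent sets.
\item For almost every $t\in B$, the set $N(t)\cap N(t+1)$ is null.
\end{enumerate}
\end{Claim}

\begin{proof}
Call a pair $w,w'$ \emph{free} if a link $ww'$ can be closed at no cost. We first prove the following.
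\begin{quote}
$(*)$ There are no positive set $W\subseteq U\setminus X$ and integer $m$ such that any $m$ vertices of $W$ include a free pair.
\end{quote}
Suppose that $W$ and $m$ exist. Take $K,K',W'$ from Claim~\ref{split}, and a chain $W_0,\dots,W_q$ from $W$ to $W'$. We show that a finite arc $z\dots z'$ with $z\in A_K$ and $z'\in A_{K'}$ can be removed from any tour, with no other loss and with all new links being edges.

If $q=0$, then (F3) gives a free pair $w,w+j\in W_0$ with $j\ge3$. Remove the vertices between them, and close the link $w(w+j)$.

If $q\ge1$, then (F2) gives $m$ vertices $w\in W_0$ in one arc for which the sets $N(w+\varepsilon_0)\cap W_1$ have a positive intersection. Perform the reversal at a free pair among them, and close the link formed by this pair. The other new link sees $W_1$, and we replace it by a link that sees $W_q$. By (F3), the ends of that link have common neighbors $w,w+j\in W_q$ with $j\ge3$. Remove the vertices between these, and cancel the two links.

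It follows that $K\cup K'$ is good. Let $uv$ be a gap with ends in $E_{K\cup K'}$. By \eqref{descend}, we may assume that the excess of each end for $K\cup K'$ equals its excess for $K$ or for $K'$. If the same class serves for both ends, apply \eqref{good} to that class; this suffices because $p-\beta$ is nonnegative and additive. Otherwise, say that $K$ serves for $u$ and $K'$ for $v$. Remove an arc $z\dots z'$ as above, and attach it to $v$ by a link $z'v$. The gap becomes $uz$. Close it using $K$, and then close $z'v$ using $K'$. The two costs add up to the required bound. This contradicts the choice of the partition and proves $(*)$.

For (i), suppose that a positive set $Q\subseteq B$ has no independent set of size $m$. A maximal independent set in $Q$ is finite and dominates $Q$. So $W=N(t)\cap Q$ is positive for some $t\in Q$. Since $t\in B$, the set $W\cap X$ is null. Adjacent pairs are free, so $W\setminus X$ contradicts $(*)$.

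For (ii), put $T(w)=\{t\in C:t,t+1\in N(w)\}$. If $T(w)\cap T(w')$ is positive, then $w,w'$ is free, because the link $ww'$ cancels with an edge $t(t+1)$. By $(*)$, the set $\{w\in U\setminus X:\mu(T(w))\ge\xi\}$ is therefore null for every $\xi>0$. By (F1), $N(t)\cap N(t+1)\sub X$ for almost every $t\in U$. If $t\in B$, then $N(t)\cap X$ is null, and (ii) follows.
\end{proof}

Let $f_0$ equal $p_s$ on each $Y_s$ and $0$ elsewhere. For invariant measurable $L\subseteq U$, put $\nu(L)=\mu(L)-\int_Lf_0$. By \eqref{weights} and (F4), $\nu(L)\ge0$. Let $\delta\ge\eta$ be the essential infimum of $d$ on $B$, with $\delta=\infty$ if $B$ is null. Define
$$\gamma=\sum_sp_s+\frac{\nu(U)}{\delta}.$$

\begin{proof}[Proof of Lemma~\ref{closing}(i)]
Call $s$ \emph{dense} if $Y_s\cap Z_s$ is positive; then $p_s=1$. Let $a$ be the number of dense sinks. Let $\delta'$ be the minimum of $\delta$ and the numbers $\mu(Y_s)$ with $s$ not dense. Then
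\begin{equation}\label{average}
\sum_{s\text{ dense}}\mu(Y_s)+(\gamma-a)\delta'\le\mu(U).
\end{equation}
If $\delta'=\infty$, then $\gamma=a$ and we omit the second term. If $B$ is null, the right side can be replaced by $\mu(U)-\nu(U)$.

If $\delta'$ is finite, we can choose any number of independent vertices with $d(v)\le\delta'+\xi/m$. They come either from $B$, by Claim~\ref{disjoint}(i), or from one set $Z_s$ with $s$ not dense, by Lemma~\ref{flex}(i). Each has a null neighborhood in every dense sink. So we can go on to add one vertex of $Y_s\cap Z_s$ for each dense $s$, keeping the set independent. This vertex has $d(v)\le\mu(Y_s)$. All choices can avoid the given null set. By \eqref{average}, the $m$ vertices with the smallest values of $d$ form the required set.
\end{proof}

\subsection{Layers}

Let $uv$ be a gap with $u,v\in\Gamma(U)$. By \eqref{tosink}, we may assume that both ends are $0$-attached to sinks. Fix a class $K_0$ with $v\in E_{K_0}^0$.

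We define invariant sets $L_1,L_2,\dots$, the \emph{layers}, and write $L_{<j}=L_1\cup\dots\cup L_{j-1}$. A class $K$ is \emph{open at $j$} if $K=K_0$ or $E_K^0\cap L_{<j}$ is positive. A \emph{$j$-exit} is a vertex that lies in $\Gamma(L_{<j})$, or in $E_K^0$ for a class $K$ open at $j$. Let $L_j$ be the union of the orbits in $U\setminus L_{<j}$ that contain a $j$-exit.

The set $L_1$ is positive, and $\Gamma(L_j)\sub L_{<j+2}$. Since $U$ is a part, the layers cover it up to a null set. For $K\ne K_0$, let $j(K)$ be the least $j$ such that $E_K^0\cap L_j$ is positive. Thus $K$ is open at $j$ exactly when $j>j(K)$.

\begin{Claim}\label{entry}
Let $K\ne K_0$. If $j<j(K)$ and $E_K\cap L_j$ is positive, then $j=j(K)-1$ and $E_K^0\cap L_{j(K)}\cap F$ is positive.
\end{Claim}

\begin{proof}
For some $s\in K$ and some $r$, a positive subset of $L_j$ is $r$-attached to $s$. By (F1), $(Y_s\pm r)\cap L_{<j+2}$ is positive. By invariance, so is $Z_s\cap L_{<j+2}$. The claim follows from $Z_s\sub E_K^0\cap F$.
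\end{proof}

A \emph{word} in $L_j$ is a finite directed arc $t_1\dots t_m$, possibly empty, that lies in a typical orbit of $L_j$ and contains no $j$-exit. A \emph{cover} of the word is a partition into subarcs, called \emph{pieces}, each of one of the following kinds.
\begin{itemize}
\item A single \emph{discarded} vertex. Its price is $1$.
\item A \emph{direct} piece $t_i\dots t_{i'}$, where $N(t_i)\cap((N(t_{i'})\cap C)\pm\ell)$ is positive and $\ell\ge1$. Its price is $\ell-1$.
\item A piece $t_i\dots t_{i'}$ \emph{labelled} by a class $K$, with both ends in $E_K$. Its price is $e_K(t_i)+e_K(t_{i'})$.
\end{itemize}
A direct piece outside a tour can be inserted by one splice, at a cost equal to its price. Let $a_j$ be the number of classes $K\ne K_0$ with $j(K)=j$.

\begin{Claim}\label{cover}
Every word in $L_j$ has a cover of total price at most
$$g_j=\frac{\nu(L_j)+\nu(L_{j+1})}{2\delta}+\frac{a_j}2 .$$
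\end{Claim}

\begin{proof}
Let $\Phi(i)$ be the least price of a cover of $t_i\dots t_m$, with $\Phi(m+1)=0$. Then $\Phi(i)\le\Phi(i+1)+1$. Put $g=\max\Phi$. We show that $g\le g_j$, and we may assume that $g>0$.

We assign real \emph{levels} to vertices of the word. For $0\le\theta<g$, let $i(\theta)$ be the last index $i$ with $\Phi(i)>\theta$. Assign $\theta$ to $t_{i(\theta)}$, its \emph{first} vertex. If $i(\theta)<m$, assign it also to $t_{i(\theta)+1}$, its \emph{second} vertex. A level $\theta\in[g,g+1)$ has only a first vertex, namely the last $t_i$ with $\Phi(i)=g$. Whenever $\theta$ is assigned to $t_i$, we have $\Phi(i)>\theta-1$ and $\Phi(i+1)\le\theta$.

Suppose that $\theta,\theta'$ are assigned to $t_i,t_{i'}$, and that the subarc with these ends can form a piece of price $c$. Then
\begin{equation}\label{levels}
|\theta-\theta'|<c+1.
\end{equation}
Indeed, if $\theta\ge\theta'+1$, then $\Phi(i)>\theta'$, so $i\le i'$. It follows that $\theta-1<\Phi(i)\le c+\Phi(i'+1)\le c+\theta'$.

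Call $t_i$ \emph{plain} if it lies in no $E_K^0$. Plain vertices lie in $B$, so they satisfy $d(t_i)\ge\delta$. Every first vertex $t_i$ is plain, since $\Phi(i)>\Phi(i+1)$. In particular, $B$ is positive, because the word is typical.

The levels below $g$ without a second vertex lie in $[0,1)$. If a vertex of the word lies in $E_K^0$, then $K\ne K_0$ and $j(K)=j$. By \eqref{levels} with $c=0$, the levels assigned to vertices of $E_K^0$ lie in an interval of length $1$. So the levels with a plain second vertex have Lebesgue measure at least $g-1-a_j$.

Let $f(w)$ be the Lebesgue measure of the set of levels assigned to plain neighbors of $w$. By Claim~\ref{disjoint}(ii), consecutive plain vertices have a null common neighborhood. Hence
\begin{equation}\label{lower}
\int f\ge\delta(g+1)+\delta(g-1-a_j)=\delta(2g-a_j).
\end{equation}

We now check that $f+f_0$ satisfies the hypothesis of (F4). Only countably many intersections of shifted neighborhoods and sinks are involved. We may thus ignore all $w$ lying in those intersections that are null.

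Let $f(w)$ and $f(w+\ell)$ be nonzero. A vertex of the word adjacent to $w$ and one adjacent to $w+\ell$ are the ends of a direct piece of price $\ell-1$. By \eqref{levels}, every level counted by $f(w)$ is within $\ell$ of every level counted by $f(w+\ell)$. So $f(w)+f(w+\ell)\le2\ell$.

Let $f(w)$ be nonzero and $w\in Y_s\pm r$. The plain neighbors of $w$ are $r$-attached to $s$. So $e(s,r)>0$, and in particular $r\ne0$. By \eqref{levels}, $f(w)\le2e(s,r)+1=2r-p_s$.

Together with \eqref{weights}, this verifies the hypothesis. The word is typical and contains no $j$-exit, so $f$ vanishes almost everywhere outside $L_j\cup L_{j+1}$. Now (F4) gives $\int f\le\nu(L_j)+\nu(L_{j+1})$. With \eqref{lower}, we obtain $g\le g_j$.
\end{proof}

\subsection{Closing the gap}

Let $\beta\ge1$ be the total number of clusters. The next claim implies Lemma~\ref{closing}(ii).

\begin{Claim}\label{route}
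The gap $uv$ can be closed at cost $\gamma-(\beta+1)/2$.
\end{Claim}

\begin{proof}
\emph{Step 1: a route.} We construct finite arcs $R_i=w_iP_ix_i$ in fresh orbits of layers $L_{j_1},L_{j_2},\dots$ with $j_1>j_2>\cdots$. Each $P_i$ will be a word with a cover, and some of the vertices $x_i$ will be labelled by classes. Start with $x_0=u$, labelled by a class for which its excess is $0$. Given $x_{i-1}$, choose $w_i$ as follows.
\begin{itemize}
\item If $x_{i-1}$ has label $K_0$, put $w_i=v$ and stop.
\item If it has label $K\ne K_0$, choose $w_i\in E_K^0\cap L_{j(K)}$. Choose it in $F$ if $E_K^0\cap L_{j(K)}\cap F$ is positive.
\item If it has no label, it will lie in $\Gamma(L_{<j_{i-1}})$. Choose a neighbor $w_i\in L_{<j_{i-1}}$.
\end{itemize}

Let $L_{j_i}$ be the layer of $w_i$. If $w_i\notin F$, take the direction in which a splice is available for the current gap ending at $v$. If $w_i\in F$, take either direction. Follow the orbit from $w_i$ to the next $j_i$-exit, which exists by (F3). Cover the word in between at price at most $g_{j_i}$.

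If some piece is labelled by a class open at $j_i$, let $x_i$ be the first vertex of the first such piece, and give it that label. Otherwise let $x_i$ be the exit. In this case label it by an open class for which its excess is $0$, if there is one. Let $P_i$ be the word between $w_i$ and $x_i$, with the inherited cover. If $w_i\notin F$, perform the splice along $R_i$ now, so that the gap becomes $x_iv$. If $w_i\in F$, postpone this splice.

The layers decrease, so the process stops. Call the pairs $x_{i-1}w_i$ \emph{joints}. If $x_{i-1}$ has label $K$, give its joint the label $K$ and the price $e_K(x_{i-1})+e_K(w_i)=e_K(x_{i-1})$. An unlabelled joint is an edge and has price $0$. The first joint has price $0$, and the pieces of $P_i$ together with the following joint have price at most $g_{j_i}$. There are at most $\beta$ classes. So the total price is at most
\begin{equation}\label{total}
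\sum_jg_j\le\frac{\nu(U)}\delta+\frac{\beta-1}2 .
\end{equation}

\emph{Step 2: using each class once.} List the joints and pieces in their order along the route, and call them \emph{items}. The label $K_0$ occurs only on the last joint. By Claim~\ref{entry}, a label $K\ne K_0$ can occur only on the joint entering $L_{j(K)}$, on pieces in $L_{j(K)}$, and on pieces in $L_{j(K)-1}$.

Take the first item whose label $K$ occurs again, and the last item with this label. Merge them, together with everything between them, into one item labelled $K$. Its ends are the first vertex of the first item and the last vertex of the last item. Its price is the sum of their excesses, so the total price does not increase. Repeat this to the right of the new item. There are three possibilities for a merged item.
\begin{itemize}
\item It contains no joint. Then it is a piece.
\item It contains one joint. Then we regard it as a joint, and shorten the adjacent arcs $R_i$ so that they stop at its ends. If the splice along such an arc has been made, this just restores deleted vertices next to a link, and we still have a tour.
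\item It contains two joints. Then it starts with the joint labelled $K$ that enters $L_{j(K)}$, and ends with a piece in $L_{j(K)-1}$. By Claim~\ref{entry}, the arc between the two joints was chosen in $F$, so its splice was postponed. We abandon that arc and proceed as in the previous case.
\end{itemize}
Afterwards each class labels at most one item.

\emph{Step 3: closing.} Perform the postponed splices along the remaining arcs, each on the link that spans its place in the route. This is possible because their orbits are flexible. Now the joints are links of the tour, all other new links are edges, and the deleted vertices are those of the pieces.

Insert the direct pieces. Close every labelled joint and insert every labelled piece by \eqref{good}. Since each class is used at most once, \eqref{total} bounds the total cost by
$$\frac{\nu(U)}\delta+\frac{\beta-1}2+\sum_K\big(p(K)-\beta(K)\big)=\gamma-\frac{\beta+1}2 .$$
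This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{closing}(iii)]
Let $u,v$ be the original ends, and suppose that the gap cannot be closed at cost $k-1$. By Claim~\ref{route}, $k\le\gamma-(\beta+1)/2$. By Lemma~\ref{closing}(i) and Lemma~\ref{degree}, $\gamma\le k+1$. Hence $\beta=1$ and $\gamma=k+1$.

There is only one class, so $B$ is null by Claim~\ref{split}, and $\sum_sp_s=k+1$. The remark after \eqref{average} and Lemma~\ref{degree} now give $\nu(U)=0$. By (F4), almost every vertex of $U$ lies in some $Y_s\pm r$ with $r\le p_s/2$. As $\max\{1,k-1\}<k$, Claim~\ref{cluster}(ii) shows that there is a single sink $s$ with
$$N(u)\cup N(v)\sub Y_s\qquad\text{and}\qquad\ell(s,s)\ge k+1 .$$
Thus $Y_s\cap Z_s$ is null, and $\mu(Y_s)\le\mu(U)/(k+1)$ by (F4).

Since $N(u)\cap N(v)$ is null, we may assume that $d(u)\le\mu(Y_s)/2$. By Lemma~\ref{flex}(i), we can extend $\{u\}$ to an independent set by adding $k$ vertices of $Z_s$. The sum of $d$ over this set is at most $(k+\frac12)\mu(Y_s)<\mu(C)$. This contradicts Lemma~\ref{degree}.
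\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We continue with the limit of counterexamples from Section~\ref{limit}. By Lemma~\ref{finite}(iii), the paths of $H$ have bounded order. Let $P$ be a longest one, with ends $h_1$ and $h_2$. Then $|P|\ge k$. All neighbors of $h_1$ and $h_2$ outside $C$ lie on $P$.

By Menger's theorem in the graphs $G_i$, there are $k$ disjoint $P$--$C$ paths. Let $S$ be the set of their ends on $C$. Any $t\ge2$ vertices of $S$ include a $t$-joined pair: take the two whose paths meet $P$ farthest apart.

Assign each $u\in N_C(H)$ with $d(u+1)>0$ to a part $U$ with $u+1\in\Gamma(U)$. Call $h\in H$ \emph{light} if $d(h)=0$ and $h$ has finitely many neighbors in $H$.

\begin{Claim}\label{count}
Let $S'$ be a finite set with $S\subseteq S'\subseteq N_C(H)$, such that at most one vertex of $S'\setminus S$ is assigned to each part. Let $J$ be a finite independent set of light vertices. Then $|S'|+|J|\le k+1$.
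\end{Claim}

\begin{proof}
Let $m_U$ be the number of vertices of $S'$ assigned to the part $U$. We show that $m_U\le\gamma(U)$, which is clear if $m_U\le1$. If $m_U\ge2$, then two of these vertices, say $u$ and $u'$, are $(m_U-1)$-joined. Go forwards along $C$ from $u+1$ to $u'$, through $H$ to $u$, and backwards along $C$ to $u'+1$. This gives a tour containing $C$ and at least $m_U-1$ vertices of $H$, in which every link except $(u+1)(u'+1)$ is an edge. Lemma~\ref{closing}(ii) and \eqref{longest} give $m_U-1\le\gamma(U)-1$.

Start with $J$ and the successors of the unassigned vertices of $S'$. These vertices have $d=0$. They are independent in $G^*$, because successors of vertices of $N_C(H)$ have no common neighbors outside $C$. For each part $U$ in turn, add $m_U$ typical vertices given by Lemma~\ref{closing}(i). The vertices chosen earlier have null neighborhoods in $U$, so we can keep the set independent.

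For any $\xi>0$, we obtain in this way an independent set of size $|S'|+|J|$ on which $d$ sums to at most $\mu(C)+\xi$. The claim follows from Lemma~\ref{degree}.
\end{proof}

\noindent\textbf{Case 1.} $|N_C(H)|=k$.

\smallskip
Here $d(h)=0$ for all $h\in H$, and $H$ is not complete by Lemma~\ref{finite}(ii). If $h_1$ and $h_2$ are nonadjacent, let $J=\{h_1,h_2\}$. Otherwise $P$ spans $H$ by maximality, and we let $J$ be any nonadjacent pair in $H$. With $S'=S$, this contradicts Claim~\ref{count}.

\medskip
\noindent\textbf{Case 2.} $|N_C(H)|>k$, and $d(h_i)=0$ for some $i\in\{1,2\}$.

\smallskip
Form $S'$ by adding one more vertex of $N_C(H)$ to $S$, and let $J=\{h_i\}$. Again this contradicts Claim~\ref{count}.

\medskip
\noindent\textbf{Case 3.} $d(h_1)>0$ and $d(h_2)>0$.

\smallskip
Suppose that there are distinct parts $U_1,U_2$ with $h_i\in\Gamma(U_i)$ for $i=1,2$. Choose typical vertices $u_i\in(N(h_i)\cap U_i)\setminus S$. Then $u_i$ is assigned to $U_i$, and $S'=S\cup\{u_1,u_2\}$ contradicts Claim~\ref{count}.

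Hence $N(h_1)\cup N(h_2)\sub U$ for a single part $U$. By Lemma~\ref{finite}(i), $N(h_1)\cap N(h_2)$ is null. Regard $C$ as a tour and the ends of $P$ as a gap. By Lemma~\ref{closing}(iii), we can insert $P$ while losing at most $k-1$ vertices of $C$. Since $|P|\ge k$, this contradicts \eqref{longest}.
\end{proof}

\end{document}
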